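\documentclass[11pt,leqno]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bdry}}
\newcommand{\sta}{\operatorname{star}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\sffamily A short proof of the sum theorem for maximally monotone
operators of type (FPV)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
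\maketitle

\begin{abstract}\noindent
In a general Banach space, Rockafellar's constraint qualification does not
ensure that the sum of two maximally monotone operators $A$ and $B$ is
maximally monotone. Borwein and Yao proved that the sum is maximally monotone
when $A$ is of type (FPV) and $\sta(\dom A)\cap\inte\dom B\neq\varnothing$.

We give a short proof of their theorem. It uses only the Hahn--Banach and
Banach--Alaoglu theorems and Rockafellar's theorem on the interior of the
domain. The argument also shows that $A+B$ is of type (FPV), and an example
shows that $\sta(\dom A)$ cannot be replaced by $\dom A$.
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with dual $X^*$, pairing $\scal{\cdot}{\cdot}$
and open unit ball $U_X$. An operator $A\colon X\To X^*$ has \emph{graph}
$\gra A:=\{(x,x^*)\mid x^*\in Ax\}$ and \emph{domain}
$\dom A:=\{x\mid Ax\neq\varnothing\}$. A pair $(x,x^*)$ is
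\emph{monotonically related} to a set $G\subseteq X\times X^*$ when
\[
\scal{x-y}{x^*-y^*}\geq0\quad\text{for all }(y,y^*)\in G.
\]
The operator $A$ is \emph{monotone} when every pair in $\gra A$ is
monotonically related to $\gra A$, and \emph{maximally monotone} when, in
addition, no other pair is. A maximally monotone $A$ is \emph{of type (FPV)}
when maximality can be tested locally: whenever $U$ is an open convex set that
meets $\dom A$, every pair in $U\times X^*$ that is monotonically related to
$\gra A\cap(U\times X^*)$ belongs to $\gra A$. Subdifferentials of proper lower
semicontinuous convex functions and maximally monotone linear relations are
examples \cite[Theorems~48.4(d) and~46.1]{Si2}.

We write $\inte C$, $\overline C$ and $\bd C$ for the norm interior, closure
and boundary of $C\subseteq X$, and $N_C$ for the normal cone operator of a
closed convex set $C$. The \emph{star} of $C$ is
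\[
\sta C:=\{c\in C\mid [c,x]\subseteq C\text{ for all }x\in C\}.
\]
Operators are added pointwise, and a sum of monotone operators is monotone.
The basic result on maximality is the following.

\begin{theorem}[Rockafellar's sum theorem]
\emph{(See \cite[Theorem~1]{Rock70}.)}
If $X$ is reflexive and $A,B\colon X\To X^*$ are maximally monotone with
$\dom A\cap\inte\dom B\neq\varnothing$, then $A+B$ is maximally monotone.
\end{theorem}

Yang \cite{Yang} recently showed that this fails without reflexivity; see also
Bo\c t \cite{Bot}. Among the positive results in general spaces is the theorem
of Borwein and Yao \cite[Theorem~3.3]{BY}: the sum is maximally monotone if $A$
is of type (FPV) and
\[
\sta(\dom A)\cap\inte\dom B\neq\varnothing.
\]
The case $B=N_C$ is due to Voisei \cite{Voi10}. The proof in \cite{BY} takes
four lemmas, two propositions with nested cases, and an appendix. It also
relies on Voisei's maximality criterion in terms of Fitzpatrick functions
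\cite{Voi08} and on a sum theorem of Voisei and Z\u alinescu \cite{VZ}.

Yao \cite{Yao} later treated the case where $A+N_{\overline{\dom B}}$ is of
type (FPV), building on several results of \cite{BY} and on the same criterion.
A theorem of Verona and Verona, which we know through
\cite[Section~1]{Yang}, assumes that $A+N_C$ is maximally monotone for all
closed convex $C$ whose interior meets $\dom A$. Checking either hypothesis
is itself a sum problem. The preprint \cite{PP} claims the theorem with
$\dom A$ in place of its star, but Example~\ref{ex} shows that this statement
is false.

Our aim is a short proof of the Borwein--Yao theorem that uses no Fitzpatrick
function and no earlier sum theorem. Two changes produce the saving. First, we
show that a truncated open cone, with vertex at the point being tested, contains
no point of $\dom A$ on the boundary of $\dom B$. This requires an estimate at
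one fixed boundary point, where \cite{BY,Yao} follow a sequence of such points
and track how the constants depend on it. Second, we split the functional being
tested between $A$ and $B$ by a single separation.

Several ingredients are inherited, and we prove them in the form needed here.
Lemma~\ref{l:closure} is a variant of \cite[Lemma~2.12]{BY} and includes
Simons' convexity theorem \cite[Theorem~44.2]{Si2}. Estimate \eqref{e:cone}
comes from the standard bound \cite[Fact~2.7]{BY}. Balls shrinking to a
boundary point, and the argument of Lemma~\ref{l:bdry}, occur in
\cite[Proposition~3.2]{BY} and \cite{Yao}. Proposition~\ref{p:split} combines
the small balls of \cite[Proposition~3.1]{BY} with the duality idea behind
\cite{Voi08} and \cite[Theorem~24.1]{Si2}.

Section~\ref{s:aux} contains two quoted facts and three short lemmas. The
theorem is proved in Section~\ref{s:main}. Section~\ref{s:cor}, which the proof
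does not use, gives the example and two corollaries.

\section{Auxiliary Results}\label{s:aux}

From now on, $B\colon X\To X^*$ is maximally monotone and
\[
D:=\inte\dom B\neq\varnothing.
\]

\begin{fact}[Rockafellar]\label{f:rock}
\emph{(See \cite[Theorem~1]{Rock69}.)}
The set $D$ is convex, $\overline D=\overline{\dom B}$, and $B$ is bounded on
some neighbourhood of each point of $D$.
\end{fact}

Since $D$ is open and convex, $(1-t)x+ty\in D$ whenever $x\in\overline D$,
$y\in D$ and $0<t\leq1$. We use this without further comment.

The next fact is the usual separation of $(0,0)$ from the interior of an
epigraph.

\begin{fact}[Hahn--Banach]\label{f:hb}
If $\varphi\colon X\to[-\infty,+\infty]$ is convex and bounded above near $0$,
and $\varphi(0)\geq0$, then some $u^*\in X^*$ satisfies
$\scal{v}{u^*}\leq\varphi(v)$ for all $v\in X$.
\end{fact}

\begin{lemma}\label{l:bdry}
Let $(p_n,q_n^*)\in\gra B$, where $p_n\to e\in\bd D$ and $(q_n^*)$ is bounded.
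Then $Be$ is unbounded.
\end{lemma}

\begin{proof}
A weak$^*$ cluster point $q^*$ of $(q_n^*)$ satisfies
$\scal{e-b}{q^*-b^*}\geq0$ for all $(b,b^*)\in\gra B$. Separating $e$ from $D$
gives $y^*\neq0$ with $\scal{e-b}{y^*}\geq0$ for all $b\in\overline D$. By
maximality, $q^*+ky^*\in Be$ for every $k\geq0$.
\end{proof}

We use the (FPV) property in the following form.

\begin{lemma}\label{l:test}
Let $A$ be of type (FPV), let $U$ be an open convex set that meets $\dom A$,
and let $(x,x^*)\in U\times X^*$. Then some $(p,p^*)\in\gra A$ with $p\in U$
satisfies $\scal{x-p}{p^*-x^*}\geq0$.
\end{lemma}

\begin{proof}
If $(x,x^*)\in\gra A$, take this pair. Otherwise $(x,x^*)$ is not monotonically
related to $\gra A\cap(U\times X^*)$.
\end{proof}

\begin{lemma}\label{l:closure}
Let $A$ be of type (FPV), $c\in\dom A$ and $z\in X$. Suppose that each point of
$[c,z]\setminus\{z\}$ has a neighbourhood $N$ such that
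$\scal{z-p}{p^*}$ is bounded above on $\gra A\cap(N\times X^*)$. Then
$z\in\overline{\dom A}$. In particular, $\overline{\dom A}$ is convex.
\end{lemma}

\begin{proof}
Suppose that $d:=\operatorname{dist}(z,\dom A)>0$. Then $z$ too has such a
neighbourhood. By compactness there are $K>0$ and $0<r<d/3$ such that
$\scal{z-p}{p^*}\leq K$ whenever $(p,p^*)\in\gra A$ and
$p\in U:=[c,z]+rU_X$. Choose $y^*$ of norm one with
$\scal{z-c}{y^*}=\|z-c\|$. Each $p\in U\cap\dom A$ is within $r$ of some
$v\in[c,z]$, so
\[
\scal{z-p}{y^*}>\|z-v\|-r>d-2r>r.
\]
This contradicts Lemma~\ref{l:test} for the pair $(z,(K/r)y^*)$.

Finally, let $z=\sum_i\lambda_ia_i$ be a convex combination with
$(a_i,a_i^*)\in\gra A$. By monotonicity,
$\scal{z-p}{p^*}\leq\sum_i\lambda_i\scal{a_i-p}{a_i^*}$ on $\gra A$. Thus the
hypothesis holds, and $z\in\overline{\dom A}$.
\end{proof}

\section{Our main result}\label{s:main}

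After a translation, the pair to be tested against $\gra(A+B)$ will be
$(0,0)$. It is monotonically related to that graph exactly when
\begin{equation}\label{e:H}
\scal{p}{p^*+q^*}\geq0\quad\text{whenever }p^*\in Ap\text{ and }q^*\in Bp.
\end{equation}
The first proposition places $0$ in the closures of both domains. The second
deduces that $0\in A0+B0$.

\begin{proposition}\label{p:locate}
Let $A$ be of type (FPV), let $c\in\sta(\dom A)\cap D$, and assume
\eqref{e:H}. Then $0\in\overline{\dom A}\cap\overline D$.
\end{proposition}

\begin{proof}
Choose $\delta,M>0$ such that $c+2\delta U_X\subseteq D$ and $B$ is bounded by
$M$ on this ball. Put
\[
W:=c+\delta U_X,\qquad V:=\bigcup_{0<s<1}sW,\qquad K:=M(\|c\|+2\delta).
\]
The set $V$ is open and convex, and it contains $tc$ for $0<t\leq1$.

Let $p=sy$ with $0<s<1$ and $y\in W$, and let $p^*\in Ap$ and $q^*\in Bp$. For
$\|u\|<\delta$, the monotonicity of $B$ at $p$ and $y+u$ gives
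$\scal{u}{q^*}\leq\scal{p-y}{q^*}+K$. Since $p-y=-\frac{1-s}{s}p$, taking the
supremum over $u$ and using \eqref{e:H} yields
\begin{equation}\label{e:cone}
\delta\|q^*\|\leq\tfrac{1-s}{s}\scal{p}{p^*}+K
\qquad(p\in sW,\ p^*\in Ap,\ q^*\in Bp).
\end{equation}

\emph{Step 1}: $V\cap\dom A\subseteq D$.

Suppose that $a\in V\cap\dom A$ lies outside $D$. The segment $[c,a]$ is
contained in $V\cap\dom A$, so it supplies a point
\begin{equation}\label{e:cross}
e\in V\cap\dom A\cap\bd D.
\end{equation}
Fix $e^*\in Ae$, $c^*\in Ac$, and $s,\theta\in\left]0,1\right[$ with $e\in sW$
and $\theta c\in W$.

For $0<t<1$, the open ball $U_t:=(1-t)e+tW$ lies in $D$. It meets $\dom A$,
because its centre belongs to the convex set $\overline{\dom A}$. Apply
Lemma~\ref{l:test} to $U_t$ and the pair $\big((1-t)e+t\theta c,\,e^*\big)$. We
obtain $(p_t,p_t^*)\in\gra A$ with $p_t\in U_t$ and
\begin{align*}
0&\leq(1-t)\scal{e-p_t}{p_t^*-e^*}+t\theta\scal{c-p_t}{p_t^*-e^*}
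-t(1-\theta)\scal{p_t}{p_t^*-e^*}\\
&\leq t\theta\scal{c-p_t}{c^*-e^*}-t(1-\theta)\scal{p_t}{p_t^*-e^*},
\end{align*}
where the second line uses the monotonicity of $A$ twice. Hence
\[
\scal{p_t}{p_t^*}\leq\scal{p_t}{e^*}
+\tfrac{\theta}{1-\theta}\scal{c-p_t}{c^*-e^*}.
\]
As $t\downarrow0$ we have $p_t\to e$, so the right side stays bounded and
eventually $p_t\in sW$. Choose $q_t^*\in Bp_t$. By \eqref{e:cone}, $q_t^*$
stays bounded, so $Be$ is unbounded by Lemma~\ref{l:bdry}. This contradicts
\eqref{e:cone} for $(p,p^*)=(e,e^*)$.

\emph{Step 2}: $0\in\overline{\dom A}\cap\overline D$.

Let $0<s<1$ and $(p,p^*)\in\gra A$ with $p\in sW$. By Step~1,
$Bp\neq\varnothing$, so \eqref{e:cone} gives $\scal{-p}{p^*}\leq Ks/(1-s)$.
The open sets $sW$ cover $[c,0]\setminus\{0\}$, so $0\in\overline{\dom A}$ by
Lemma~\ref{l:closure}. For $0<t\leq1$, convexity and Step~1 now give
\[
tc\in V\cap\overline{\dom A}\subseteq\overline{V\cap\dom A}\subseteq\overline D.
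\]
Letting $t\downarrow0$ shows that $0\in\overline D$.
\end{proof}

\begin{proposition}\label{p:split}
Let $A$ be of type (FPV), let $c\in\dom A\cap D$, and assume \eqref{e:H}. If
$0\in\overline{\dom A}\cap\overline D$, then $0\in A0+B0$.
\end{proposition}

\begin{proof}
Let $S\subseteq X\times X\times X^*\times\RR$ be the convex hull of the points
\[
\big(a,\ b,\ a^*+b^*,\ \scal{a}{a^*}+\scal{b}{b^*}\big),
\qquad(a,a^*)\in\gra A,\quad(b,b^*)\in\gra B.
\]
Adding the monotonicity inequalities for $A$ and $B$ and taking convex
combinations, we find that every $(x,y,x^*,\gamma)\in S$ satisfies
\begin{equation}\label{e:avg}
\gamma\geq\scal{p}{x^*}+\scal{x-p}{p^*}+\scal{y-p}{q^*}
\qquad(p^*\in Ap,\ q^*\in Bp).
\end{equation}

\emph{Step 1}: If $(x,x,x^*,\gamma)\in S$, then $\gamma\geq0$.

Suppose that $\gamma<0$. By convexity, $x\in\overline{\dom A}\cap\overline D$.
Moving slightly towards a point of $S$ whose first two entries are $c$, we may
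assume that $x\in\overline{\dom A}\cap D$, still with $\gamma<0$.

Fix $0<t<1$. Since $0\in\overline{\dom A}\cap\overline D$, we have
$tx\in\overline{\dom A}\cap D$. Apply Lemma~\ref{l:test} to the pair $(tx,0)$
and to balls in $D$ that shrink to their centre $tx$. This gives
$(p_n,p_n^*)\in\gra A$ with $p_n\in D$, $p_n\to tx$ and
$\scal{tx-p_n}{p_n^*}\geq0$. Choose $q_n^*\in Bp_n$; this sequence is
eventually bounded by Fact~\ref{f:rock}. Because
$t(x-p_n)=(tx-p_n)+(1-t)p_n$, condition \eqref{e:H} gives
\[
t\scal{x-p_n}{p_n^*+q_n^*}\geq\scal{tx-p_n}{q_n^*}\longrightarrow0.
\]
So \eqref{e:avg} yields $\gamma\geq t\scal{x}{x^*}$. Letting $t\downarrow0$
gives $\gamma\geq0$, a contradiction.

\emph{Step 2}: Separation.

The function $\varphi(v):=\inf\{\gamma\mid(x,y,x^*,\gamma)\in S,\ x-y=v\}$ is
convex, and $\varphi(0)\geq0$ by Step~1. Taking $a=c$ and $b=c-v$ shows, by
Fact~\ref{f:rock}, that $\varphi$ is bounded above near $0$.
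Fact~\ref{f:hb} provides $u^*\in X^*$ with
$\scal{a-b}{u^*}\leq\scal{a}{a^*}+\scal{b}{b^*}$ for all $(a,a^*)\in\gra A$
and $(b,b^*)\in\gra B$. That is,
\[
\inf_{(a,a^*)\in\gra A}\scal{a}{a^*-u^*}
+\inf_{(b,b^*)\in\gra B}\scal{b}{b^*+u^*}\geq0.
\]
Neither infimum is positive, since otherwise maximality would put $(0,u^*)$ in
$\gra A$ or $(0,-u^*)$ in $\gra B$, and that pair gives the value $0$. So both
are zero, and maximality gives $u^*\in A0$ and $-u^*\in B0$.
\end{proof}

\begin{theorem}[Borwein--Yao]\label{t:main}
Let $A,B\colon X\To X^*$ be maximally monotone. If $A$ is of type (FPV) and
$\sta(\dom A)\cap\inte\dom B\neq\varnothing$, then $A+B$ is maximally monotone.
\end{theorem}

\begin{proof}
Let $(z,z^*)$ be monotonically related to $\gra(A+B)$. The operators
$A(\cdot+z)-z^*$ and $B(\cdot+z)$ satisfy the hypotheses of the theorem and
also \eqref{e:H}. Applying Propositions~\ref{p:locate} and~\ref{p:split} to
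them gives $0\in Az-z^*+Bz$.
\end{proof}

\begin{remark}\label{r:use}
Two features of the proof will be used below.
\begin{enumerate}
\item[(i)] The star hypothesis served only to produce the point $e$ in
\eqref{e:cross}. Everything else needs just $c\in\dom A\cap D$.
\item[(ii)] Proposition~\ref{p:locate} uses \eqref{e:H} only for $p\in V$.
Proposition~\ref{p:split} needs it only for $p$ in some neighbourhood of $0$,
since $t$ may be taken small.
\end{enumerate}
\end{remark}

\section{Examples and Consequences}\label{s:cor}

We first show that some hypothesis is needed to produce the point $e$. The
triangular operator below, and the use of a curve with a nonsummable limit, are
taken from Yang \cite{Yang}; see also \cite{Bot}. The operator in \cite{Bot}
has a domain that omits a slab, and it is not of type (FPV). Ours has a dense
domain that omits a hyperplane.

\begin{example}[The star hypothesis cannot be dropped]\label{ex}
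Let $Y:=c_0(\NN\times\NN)$, so that $Y^*=\ell^1(\NN\times\NN)$. Define
$T\colon Y^*\to Y$ and $m\colon Y^*\to\ell^1\subseteq\ell^2$ by
\[
(Tu)_{jk}:=u_{jk}+2\sum_{l>k}u_{jl},\qquad(mu)_j:=\sum_ku_{jk}.
\]
Expanding the sums gives
\begin{equation}\label{e:T}
\scal{Tu}{v}+\scal{Tv}{u}=2\scal{mu}{mv}_{\ell^2}.
\end{equation}
Put $Z:=\ker m$. An element of $Y$ that annihilates $Z$ has constant rows, so
it is zero. The map $T$ is injective, because
$(Tu)_{jk}-(Tu)_{j,k+1}=u_{jk}+u_{j,k+1}$. If $v\in Y^*$ annihilates $T(Z)$,
then $Tv$ annihilates $Z$ by \eqref{e:T}, so $v=0$. Thus $T(Z)$ is dense in
$Y$.

For $t\in\RR$ put $\omega(t):=\big(\max\{j^{-1}-|t|j^{-2/3},0\}\big)_{j\in\NN}$.
This curve is $2$-Lipschitz in $\ell^2$, since $\sum_jj^{-4/3}\leq4$. It is
finitely supported for $t\neq0$, while $\omega(0)\notin\ell^1$. On
$X:=Y\times\RR$ define $A$ by
\[
\gra A:=\big\{\big((-Tu,t),(u,4t)\big)\bigm|
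u\in Y^*,\ t\in\RR,\ mu=\omega(t)\big\}.
\]
By \eqref{e:T} and the Lipschitz bound, $A$ is monotone. Its domain misses
$Y\times\{0\}$ and is dense in $Y\times\{t\}$ for each $t\neq0$.

Let $U\subseteq X$ be open, let $(y,\tau)\in U$, and let
$\big((y,\tau),(y^*,\sigma)\big)$ be monotonically related to
$\gra A\cap(U\times X^*)$. This means that
\begin{equation}\label{e:rel}
\scal{y+Tu}{y^*-u}+(\tau-t)(\sigma-4t)\geq0
\quad\text{if }mu=\omega(t)\text{ and }(-Tu,t)\in U.
\end{equation}
Fix one such $(u,t)$ and replace $u$ by $u+h$, where $h\in Z$ and $\|Th\|$ is
small. By \eqref{e:T}, the left side changes by $-\scal{y+Ty^*}{h}$. This
linear functional on $Z$ is therefore bounded by a multiple of $\|Th\|$. By the
Hahn--Banach theorem there is $v\in Y^*$ with
\[
\scal{y+Ty^*}{h}=\scal{Th}{v}=-\scal{Tv}{h}\qquad(h\in Z).
\]
Hence $y=-T\xi$, where $\xi:=y^*+v$. With $d:=y+Tu=T(u-\xi)$, inequality
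\eqref{e:rel} becomes
\[
\scal{d}{y^*-\xi}-\|\omega(t)-m\xi\|_2^2+(\tau-t)(\sigma-4t)\geq0.
\]
By density and continuity, this holds for all $(d,t)$ near $(0,\tau)$. Taking
$t=\tau$ gives $m\xi=\omega(\tau)$ and $y^*=\xi$. Taking $d=0$ then gives
$\sigma=4\tau$. So the pair belongs to $\gra A$. Thus $A$ is maximally monotone
(take $U=X$) and of type (FPV).

Finally, let $C:=Y\times\left]-\infty,0\right]$. Then $\dom A$ meets $\inte C$
and $X\setminus C$, but not $\bd C$. So $A+N_C$ is a proper restriction of $A$
and is not maximally monotone.
\end{example}

The example gives a negative answer to Simons' question
\cite[Problem~41.2]{Si}, and hence to \cite[Open Problems~4.8 and~4.9]{BY}.

The proof in Section~\ref{s:main} also covers Yao's theorem.

\begin{corollary}[Yao]
\emph{(See \cite{Yao}.)}
Let $A,B\colon X\To X^*$ be maximally monotone with
$\dom A\cap\inte\dom B\neq\varnothing$. If $A':=A+N_{\overline{\dom B}}$ is of
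type (FPV), then $A+B$ is maximally monotone.
\end{corollary}

\begin{proof}
Maximality of $B$ gives $N_{\overline{\dom B}}+B=B$, so $A'+B=A+B$. The domain
of $A'$ meets $D$ and lies in $\overline D$. Thus, for $A'$, we may take $e=a$
in \eqref{e:cross}, and Remark~\ref{r:use}(i) applies.
\end{proof}

The last result is proved in \cite[Corollary~4.6]{BY} for convex $\dom A$.
The star hypothesis is enough.

\begin{corollary}[FPV property of the sum]
Under the hypotheses of Theorem~\ref{t:main}, $A+B$ is of type (FPV).
\end{corollary}

\begin{proof}
Let $\Omega$ be an open convex set that meets $\dom(A+B)$. After a translation,
we must show that $0\in A0+B0$ if $0\in\Omega$ and \eqref{e:H} holds for
$p\in\Omega$. Let $c_0\in\sta(\dom A)\cap D$. Moving a point of
$\Omega\cap\dom(A+B)$ slightly towards $c_0$ gives
$c\in\Omega\cap\dom A\cap D$. In the proof of Proposition~\ref{p:locate},
choose $\delta$ so small that $W\subseteq\Omega$; then $V\subseteq\Omega$. By
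Remark~\ref{r:use}, it remains to produce $e$ as in \eqref{e:cross} from a
point $a\in V\cap\dom A$ outside $D$.

If $a\in\overline D$, take $e=a$. Otherwise let $w\in[c,a]\cap\bd D$. The
segment $\left]w,a\right]$ lies in $\overline{\dom A}\setminus\overline D$, so
$w$ is a limit of points $a'\in\dom A\setminus\overline D$. Fix $0<t<1$ with
$(1-t)w+tc_0\in V\cap D$. For $a'$ close to $w$, we have $a'\in V$ and
$a'':=(1-t)a'+tc_0\in V\cap D$. The segment $[a',a'']$ lies in $V\cap\dom A$
and meets $\bd D$, as required.
\end{proof}

These arguments do not settle \cite[Open Problem~4.7]{BY}, which asks whether
convexity of the domain forces a maximally monotone operator to be of type
(FPV).

\begin{thebibliography}{99}

\bibitem{BY} J.M.\ Borwein and L.\ Yao,
``Sum theorems for maximally monotone operators of type (FPV)'',
\emph{Journal of the Australian Mathematical Society}, vol.~97, pp.~1--26,
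2014. Numbering follows arXiv:1305.6691.

\bibitem{Bot} R.I.\ Bo\c t,
``Failure of Rockafellar's sum conjecture via an explicit non-(FPV) operator'',
arXiv:2609.13906, 2026.

\bibitem{PP} S.R.\ Pattanaik and D.K.\ Pradhan,
``Maximality of the sum of the monotone operator of type (FPV) and a maximal
monotone operator'', arXiv:1411.6199, 2014.

\bibitem{Rock69} R.T.\ Rockafellar,
``Local boundedness of nonlinear, monotone operators'',
\emph{Michigan Mathematical Journal}, vol.~16, pp.~397--407, 1969.

\bibitem{Rock70} R.T.\ Rockafellar,
``On the maximality of sums of nonlinear monotone operators'',
\emph{Transactions of the American Mathematical Society}, vol.~149,
pp.~75--88, 1970.

\bibitem{Si} S.\ Simons, \emph{Minimax and Monotonicity}, Springer, 1998.

\bibitem{Si2} S.\ Simons, \emph{From Hahn--Banach to Monotonicity},
Springer, 2008.

\bibitem{Voi08} M.D.\ Voisei,
``The sum and chain rules for maximal monotone operators'',
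\emph{Set-Valued Analysis}, vol.~16, pp.~461--476, 2008.

\bibitem{Voi10} M.D.\ Voisei,
``A sum theorem for (FPV) operators and normal cones'', arXiv:0910.3912, 2009.

\bibitem{VZ} M.D.\ Voisei and C.\ Z\u alinescu,
``Maximal monotonicity criteria for the composition and the sum under weak
interiority conditions'', \emph{Mathematical Programming}, vol.~123,
pp.~265--283, 2010.

\bibitem{Yang} W.\ Yang,
``Nonmaximal sums of maximally monotone operators under Rockafellar's
constraint qualification'', arXiv:2609.10487, 2026.

\bibitem{Yao} L.\ Yao,
``Maximality of the sum of the subdifferential operator and a maximally
monotone operator'', arXiv:1406.7664, 2014.

\end{thebibliography}
\end{document}
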